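# Coding Perfect Matchings and Edge Colorings of $\mathbb Z^d$ with the Optimal Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitary codings are a standard model for building a combinatorial structure on the lattice from independent labels by a local rule. Such codings exist for perfect matchings and for proper edge colorings with $2d$ colors. For $d\ge3$, however, the best tail exponent of the coding radius $R$ has only been located between $1$ and $d-1$. We show that it equals $d-1$, and we determine the logarithmic correction: the bound $\mathbb P(R>r)=O\big((\log r)^\beta r^{-(d-1)}\big)$ can be achieved for every $\beta>d-1$ and for no $\beta<d-1$. The lower bound starts from the circularization device that Bücher and Staud introduced for bootstrapping block maxima. It holds for every nearest-neighbor constraint system without solutions on odd tori. The upper bound rests on a nested family of sparse networks that carries a bounded integer flow.

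*Keywords.* Circular Blocks; Coding Radius; Domino Tilings; Edge Coloring; Finitary Factors.

*MSC subject classifications.* Primary 60G10; Secondary 05C70, 60K35, 68W15.

## 1 Introduction

A finitary coding produces a structure on $\mathbb Z^d$ without central control. Every vertex carries an independent random label and inspects larger and larger balls until it can commit to its output. All vertices follow the same rule. The radius $R$ at which a vertex stops is the coding radius, and its tail measures how local the task is. In distributed computing, $R$ is the running time of an algorithm that does not know the size of the network.

Holroyd, Schramm and Wilson (2017) studied the best possible tail for vertex colorings. In dimension $d\ge2$, they found tower-function decay for four colors and a power law for three. Grebík and Rozhoň (2021) showed that the exponent of this power law is $1$, and developed a theory for general local constraints.

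Two basic tasks are not fully covered by that theory: perfect matchings, that is, domino tilings, and proper edge colorings with the smallest possible number $2d$ of colors. Borel edge colorings of this kind were asked for by Gao et al. (2018); see Grebík and Rozhoň (2021), Bencs et al. (2021) and Weilacher (2021) for constructions. For both tasks, the results of Grebík and Rozhoň give a coding with $\mathbb P(R>r)\le r^{-1+o(1)}$ and rule out $\mathbb P(R>r)=o(r^{-(d-1)})$. These exponents agree for $d=2$. For $d\ge3$, the exponent has remained open to the best of our knowledge, as has the question whether $R$ can have a finite mean.

The main goal of this work is to close this gap. For $d\ge3$ and both tasks, we show that
$$
\mathbb P(R>r)=O\Big(\frac{(\log r)^\beta}{r^{d-1}}\Big)\quad\text{is achievable if }\beta>d-1,\text{ and not if }\beta<d-1.
$$
This improves both of the known bounds.

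The starting point for the lower bound comes from extreme value statistics. Bücher and Staud (2024) observed that the boundary effects of a sliding-window statistic disappear once a block of observations is closed into a circle, even if the block is only a fixed multiple of the window. We apply this to the labels, with a truncated coding in the role of the statistic. The boundary of an ordinary block can absorb a parity defect, but a circular block has no boundary. Since it consists of boundedly many windows, each window must contain a long path of undecided vertices with probability bounded away from zero. This holds at every scale. The logarithmic correction is the cost of keeping such paths available at all scales at once.

Several other ingredients have precedents. Odd tori are a classical obstruction in this area (Brandt et al., 2017; Gao et al., 2018), and codings are run on tori by Grebík and Rozhoň (2021) and Gabor (2025). That scarce straight runs make curves long goes back to Aizenman and Burchard (1999). Our overlap count is in the spirit of Córdoba (1977), and our use of caps follows Bárány and Larman (1988) and Arya et al. (2022). The construction uses box partitions as in Gao and Jackson (2015) and disjoint wiring as in Kolmogorov and Barzdin (1967). Its last step is related to Anstee et al. (2011) and Gao, Wang and Wang (2024). Apart from one coloring theorem and textbook facts, we prove everything we use.

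Section 2 fixes the model. Section 3 introduces the circular label sample and states the lower bound. Section 4 constructs the flow, which Section 5 turns into matchings and edge colorings. Section 6 concludes. Proofs and auxiliary results are given in the supplement.

Throughout, $d\ge3$, $|\cdot|$ is the maximum norm, $B(x,r)$ is its closed ball, and $B_r=B(0,r)$. Paths are self-avoiding. The *displacement* of a path is its last vertex minus its first. The letters $c,C$ denote positive constants that may change from line to line.

## 2 Mathematical preliminaries

### 2.1 Basic model assumptions

**Condition 2.1 (Finitary coding).** The field $X=(X_v)_{v\in\mathbb Z^d}$ takes values in a finite alphabet and is a measurable, translation-equivariant function of i.i.d. labels $(\omega_v)$. Almost surely, each pair $(X_v,X_{v+e_j})$ lies in a prescribed set depending only on $j$. The coding radius $R_v$ is the least $r$ such that the conditional law of $X_v$ given the labels in $B(v,r)$ is a point mass, and $R=R_0$ is almost surely finite.

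Some authors require the output to be the same for *all* choices of the labels outside the ball. That radius is at least ours, so our lower bound applies to it. Our constructions satisfy their tail bounds in the stricter sense as well.

**Condition 2.2 (Odd tori).** For every odd $p\ge3$, the constraints have no solution on $(\mathbb Z/p\mathbb Z)^d$.

**Example 2.3.** For a perfect matching, let $X_v$ be the direction of the partner of $v$. For a proper $2d$-edge coloring, let $X_v$ list the colors of the edges at $v$. Each color class is then a perfect matching. Condition 2.2 holds in both cases because $p^d$ is odd.

### 2.2 Local colorings of bounded-degree graphs

Let $\operatorname{tower}(u)$ be the $\lfloor u\rfloor$-fold iterated exponential of $1$.

**Theorem 2.4** (Holroyd, Schramm and Wilson, 2017, Theorem 6 and the remark after it). *For every $\Delta$ there are $c>0$ and one local rule with the following property. On any graph of maximum degree at most $\Delta$ with i.i.d. uniform labels, the rule produces a proper vertex coloring with $\Delta+1$ colors. The color of a given vertex is determined by the labeled graph within graph distance $u$, except with probability at most $1/\operatorname{tower}(cu)$.*

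Treating the color classes one after another allows greedy choices to be made locally. In particular, it yields a maximal independent set.

## 3 The circular label sample

For $p\in\mathbb N$, keep the labels in the block $\{0,\dots,p-1\}^d$ and define the *circular label sample* by
$$
\omega^{[\mathrm c]}_v=\omega_{v\bmod p},\qquad v\in\mathbb Z^d .
$$
This is the $d$-dimensional version of a circular block of Bücher and Staud (2024). It has two useful properties. Every window of side at most $p$ has exactly the law of the original labels, including the windows that wrap around. Moreover, every equivariant rule applied to $\omega^{[\mathrm c]}$ has a $p$-periodic output.

Let $U_s=\{v:R_v>s\}$ be the set of vertices that are undecided at radius $s$. These sets decrease in $s$, and whether $v\in U_s$ depends only on the labels in $B(v,s)$.

**Proposition 3.1 (Long undecided paths).** *Under Conditions 2.1 and 2.2, for every $s\in\mathbb N$, with probability at least $3^{-d}$ the set $U_s\cap B_{5s}$ contains a path whose displacement has norm at least $s$.*

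Counting the vertices of this path gives $\mathbb P(R>s)\ge cs^{-(d-1)}$. More is true, because a path in $U_r$ also lies in $U_s$ for all $s\le r$.

**Theorem 3.2 (Lower bound).** *Under Conditions 2.1 and 2.2, for every $\beta<d-1$,*
$$
\limsup_{r\to\infty}\ \frac{r^{d-1}}{(\log r)^\beta}\,\mathbb P(R>r)=\infty .
$$

**Remark 3.3.** Heuristically, if $U_s$ has density $(A/s)^{d-1}$, then it consists of corridors with spacing $s/A$. Corridors at distance $s$ are independent, so a long path must sidestep by about $s/A$ once per distance $s$. Its length thus grows by a factor $1+c/A$ per scale, which over $\log r$ scales forces $A$ to be roughly $\log r$ or larger. Sidesteps can be nearly free for any one fixed norm. The proof therefore changes the norm from scale to scale and tracks the volume of its dual ball.

## 4 Coding integer flows

We identify a vertex $v$ with the cube $v+[0,1)^d$. The *charge* of a finite set $Q\subset\mathbb Z^d$ is $\chi(Q)=\sum_{v\in Q}(-1)^{v_1+\dots+v_d}$. A box has charge $\pm1$ if all its sides are odd, and charge $0$ otherwise. A domino has charge $0$, so the charges of the boxes in a partition must be carried away by a flow.

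Fix $\varepsilon\in(0,1)$, an even integer $w_0$, and large integers $\kappa$ and $a$. Put
$$
w_k=\kappa^kw_0,\qquad a_k=a\lceil(k+1)^{1+\varepsilon}\rceil,\qquad r_k=a_kw_k .
$$
Let $\mathcal P_0,\mathcal P_1,\dots$ be independent finitary partitions of $\mathbb Z^d$, where $\mathcal P_k$ consists of boxes with sides in $[r_k,Cr_k]$, as provided by Lemma B.2.

Cut each side of each box of $\mathcal P_k$ into intervals of length $w_k$, extending the last one to a length in $[w_k,2w_k)$. The resulting cells are called *bricks*. The *node* of a brick is its lowest corner plus $(w_k/2,\dots,w_k/2)$. The graph $G_k$ on these nodes has two kinds of edges.

* A *straight edge* joins two nodes of the same box that differ by $w_ke_j$.
* A *bridge* crosses the common part $F$ of the faces of two adjacent boxes. Let $u$ be a node in the last layer of the lower box whose projection lies in $F$, at distance at least $4w_k$ from the relative boundary of $F$. It is joined to the node $u'$ in the first layer of the upper box for which the coordinates of $u'-u$ parallel to $F$ lie in $(-w_k/2,w_k/2]$.

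Each node has at most one edge in each of the $2d$ directions. Adjacent bricks share a piece of a face with all sides at least $w_k/2$.

**Proposition 4.1 (Nested networks).** *There are $\kappa,a,C$, depending only on $d$, such that the following objects can be chosen as translation-equivariant functions of $\mathcal P_k,\mathcal P_{k+1},\mathcal P_{k+2}$ with range $Cr_k$.*

*(a) A map $\iota_k$, depending only on $\mathcal P_k$ and $\mathcal P_{k+1}$, which sends each node of $G_{k+1}$ to a node of $G_k$ within distance $w_{k+1}$. It sends the edges of $G_{k+1}$ to edge-disjoint paths of $G_k$ between the images of their endpoints, each with at most $C$ edges. If $B(u,4w_{k+1})$ lies in one box of $\mathcal P_k$, then the images of the edges at $u$ contain no bridge, and the image of a straight edge at $u$ has exactly $\kappa$ edges.*

*(b) For each $Q\in\mathcal P_k$, a node $\operatorname{st}(Q)$ in $Q$, its station, none of whose edges lies on an image path.*

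*(c) For intersecting $Q\in\mathcal P_k$ and $Q'\in\mathcal P_{k+1}$, a path of $G_k$ from $\operatorname{st}(Q)$ to $\iota_k\operatorname{st}(Q')$ within distance $Cr_k$ of $Q$. The only image paths with which it shares edges are those of edges at $\operatorname{st}(Q')$.*

The exact count in (a) is important. Any fixed excess per edge would compound over the levels and change the exponent.

A flow on $G_0$ is an antisymmetric function on its oriented edges, and $\operatorname{div}$ denotes total outflow.

**Theorem 4.2 (Bounded flow).** *Let $\beta>(1+\varepsilon)(d-1)$. There is $M=M(d)$ such that, for every even $w_0$, there is an integer flow $f$ on $G_0$ with*
$$
|f|\le M,\qquad \operatorname{div}f(P)=\chi(P)\quad\text{for every brick }P .
$$
*For each fixed $\ell$, the bricks meeting $B_\ell$ and the flow on their edges are determined by the labels in $B_r$, except with probability $O((\log r)^\beta r^{-(d-1)})$. Translating the labels by $v$ translates the flow and multiplies it by $(-1)^{v_1+\dots+v_d}$.*

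## 5 Application: matchings and edge colorings

Since $M$ does not depend on $w_0$, the bricks can be made much larger than the flow passing through them. This leaves enough room to realize the flow by tiles.

**Theorem 5.1 (Upper bound).** *For every $\beta>d-1$, each of the following has a finitary coding with $\mathbb P(R>r)=O((\log r)^\beta r^{-(d-1)})$:*

*(a) a tiling of $\mathbb Z^d$ by boxes with sides between $3$ and $10$, each having an even side;*

*(b) a proper edge coloring of $\mathbb Z^d$ with $2d$ colors;*

*(c) a perfect matching of $\mathbb Z^d$.*

Combining Theorems 3.2 and 5.1 gives the main result.

**Corollary 5.2.** *Let $d\ge3$. For perfect matchings and for proper $2d$-edge colorings of $\mathbb Z^d$, a finitary coding with $\mathbb P(R>r)=O((\log r)^\beta r^{-(d-1)})$ exists if $\beta>d-1$ and does not exist if $\beta<d-1$. In particular, for $\alpha>0$, a coding with $\mathrm E[R^\alpha]<\infty$ exists if and only if $\alpha<d-1$.*

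## 6 Conclusion

We have determined the optimal tail exponent of the coding radius for perfect matchings and $2d$-edge colorings in every dimension $d\ge3$, together with the critical power of the logarithm. Closing a few windows into a circular block yields an obstruction at every scale, and the nested networks show that its accumulated cost is essentially the whole cost. The boundary case $\beta=d-1$ is not decided here. It would also be interesting to know whether the same tail can be attained by a rule that commutes with all lattice isometries.

---

# Supplement

## A Proofs

### A.1 Proof of Proposition 3.1

There is a measurable function of the labels in $B(v,s)$, the same for every $v$, which almost surely returns $X_v$ if $R_v\le s$ and a blank otherwise. Apply it to an arbitrary label field, and fill the blanks as follows. A connected component of blanks with diameter at most $2s$ receives the lexicographically first assignment that satisfies the constraints on all edges touching it. If there is no such assignment, or if the component is larger, it receives a fixed symbol. The resulting value $Y_v$ is an equivariant function of the labels in $B(v,\rho)$, where $\rho=4s$.

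For i.i.d. labels, $X$ itself supplies an admissible assignment for each small component, and distinct components are not adjacent. Hence, almost surely, every constraint violated by $Y$ touches a component of $U_s$ with diameter greater than $2s$. A violation inside $B_\rho$ therefore gives a path as in the proposition.

Now apply the same rule to the circular label sample with the odd period $p=4\rho+1$. The output is $p$-periodic, so it violates a constraint by Condition 2.2. Modulo $p$, every edge lies in one of the $3^d$ balls $B(v,\rho)$ with $v\in\{0,2\rho,4\rho\}^d$. The output on such a ball depends only on the circular labels in $B(v,2\rho)$, which are i.i.d. Hence $1\le3^d\,\mathbb P(Y\text{ violates a constraint in }B_\rho)$. ∎

### A.2 Proof of Theorem 3.2

Suppose that $\mathbb P(R>s)=O((\log s)^\beta s^{-(d-1)})$, where we may assume $0<\beta<d-1$. Choose $\theta,\theta'$ with $\beta/(d-1)<\theta<\theta'<1$, and then $\delta>0$ such that
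$$
(\theta'-\theta)(d-1)>\delta\theta',\qquad \theta'(1+\delta)<1. \tag{A.1}
$$
Let $r$ be a large integer and put
$$
L=\lceil\log r\rceil,\qquad A=L^\theta,\qquad N=L^{2d+2},\qquad \sigma_j=N^{2j}\lceil\sqrt r\rceil .
$$
Let $J$ be the largest integer with $\sigma_J\le r$, so that $cL/\log L\le J\le L$. No constant below depends on $r$ or $j$.

Let $\mathcal G$ be the group of signed coordinate permutations. Take independent copies $(U^g_s)_s$ of $(U_s)_s$, for $g\in\mathcal G$, and set $W_s=\bigcup_g g(U_s^g)$. This family is decreasing and stationary, and its law is $\mathcal G$-invariant. The restrictions of $W_s$ to sets at mutual distance greater than $2s$ are independent. For $\sqrt r\le s\le r$,
$$
\mathbb P(0\in W_s)\le C(A/s)^{d-1}. \tag{A.2}
$$

**Step 1: reduction to a claim.** Write $h_K(y)=\max_{p\in K}\langle p,y\rangle$. If $K$ is a $\mathcal G$-invariant convex body and $T=h_K(e_1)$, then $\pm Te_j\in K\subset[-T,T]^d$. Thus $T|y|\le h_K(y)\le dT|y|$.

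*Claim.* There are deterministic $\mathcal G$-invariant convex bodies $K_0,\dots,K_J$ with $K_0=[-1,1]^d$ and
$$
\operatorname{vol}K_{j+1}\ge\big(1+cL^{-\theta'(1+\delta)}\big)\operatorname{vol}K_j ,
$$
such that the following holds outside an event of probability $j/r$:

$(\mathrm H_j)$ Every path in $W_r\cap B_{5r}$ whose displacement $x$ satisfies $|x|\ge\sigma_j$ has at least $h_{K_j}(x)$ edges.

By (A.1), the claim implies that $T_J=h_{K_J}(e_1)$ exceeds any fixed power of $L$ for large $r$. By Proposition 3.1, (A.2) and Markov's inequality, with probability at least $3^{-d}/2$ the set $W_r\cap B_{5r}$ has at most $CA^{d-1}r$ vertices and contains a path with $|x|\ge r$. Together with $(\mathrm H_J)$, this gives $T_J\le CA^{d-1}$, a contradiction.

It remains to prove the claim. Property $(\mathrm H_0)$ is trivial. For the induction step, write
$$
t=\sigma_j,\qquad s=Nt,\qquad S=Ns=\sigma_{j+1},\qquad T=h_{K_j}(e_1),\qquad K=K_j/T,\qquad h=h_K .
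$$
Apply Lemma B.1 to $K$ with $\eta_0=L^{-\theta'}$. We use its notation $\eta,D_i,x_i,\xi_i,\mathcal C_i,\Theta_i$. Put $\Gamma_i=s(\Theta_i-\Theta_i)$. This is a symmetric convex body with
$$
B_t\subset B_{c\eta s}\subset\Gamma_i\subset B_{4s},\qquad \operatorname{vol}\Gamma_i\le \frac{Cs^d\eta^d}{\operatorname{vol}D_i},\qquad |\langle\xi_i,\cdot\rangle|\le s\ \text{ on }\Gamma_i .
$$
There are at most $C\eta^{-d}$ indices $i$, because the sets $\Theta_i\subset B_2$ contain disjoint balls of radius $c\eta$.

Call a vertex $u$ *heavy* if $W_s$ has at least $t$ vertices in $B(u,t)$. An *$i$-chain* is a finite sequence of heavy vertices such that
$$
u_{l'}-u_l\in\mathcal C_i(32d),\qquad \langle\xi_i,u_{l'}-u_l\rangle\ge t/2\qquad(l<l').
$$
It follows that $|u_{l'}-u_l|\ge(l'-l)t/(2d)$. For $z\in\mathbb Z^d$, call the tube $z+3\Gamma_i$ *open* if it contains an $i$-chain of at least $N/(40d)$ vertices. Let $q_i$ be the probability of this event, which does not depend on $z$.

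**Step 2: most tubes are rarely open.** For each $i$, choose a maximal family of points $z\in\mathbb Z^d\cap B_s$ for which the sets $z+4\Gamma_i$ are disjoint. The sets $z+9\Gamma_i$ cover $B_s$, so the size $n_i$ of the family satisfies
$$
c\,\eta^{-d}\operatorname{vol}D_i\le n_i\le C\eta^{-d}.
$$
In total we have at most $C\eta^{-2d}$ tubes.

In each open tube choose a chain as in the definition, and keep every $5d$-th vertex. The balls $B(u,t)$ around the kept vertices are disjoint within each type $i$.

Consider two chains of different types. Suppose that two vertices of the first are each within $2t$ of a vertex of the second. Their difference then lies within $4t$ of $\pm\mathcal C_{i'}(32d)$, where $i'$ is the second type, so it has norm at most $Ct/\eta$ by Lemma B.1(a). Hence at most $C/\eta$ vertices of the first chain are within $2t$ of the second. Discarding all such vertices costs each chain at most $C\eta^{-2d-1}=o(N)$ vertices.

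Every open tube therefore contributes at least $cNt=cs$ vertices of $W_s\cap B_{17s}$, and no vertex is counted twice. Taking expectations and using (A.2) gives $\sum_in_iq_i\le CA^{d-1}$. By (A.1),
$$
\sum_iq_i\operatorname{vol}D_i\le C\eta(\eta A)^{d-1}=o(\eta^{1+\delta}).
$$
Let $I=\{i:q_i\le q_*\}$, where the constant $q_*=q_*(d)>0$ is chosen in Step 3. By Lemma B.1(b), for large $r$,
$$
\sum_{i\in I}\operatorname{vol}D_i\ge c\eta^{1+\delta}. \tag{A.3}
$$

**Step 3: no long chains of the types in $I$.** Call an $i$-chain *long* if it starts in $B_{5r}$, has at least $N^2/4$ vertices, and $\langle\xi_i,\cdot\rangle$ increases by at most $4dS$ along it.

Given a long chain, join its consecutive vertices by segments. Let $\zeta_k$ be the point of this polygon with $\langle\xi_i,\zeta_k-u_1\rangle=ks$. These values cut the chain into at most $5dN$ groups, each with at most $2N$ vertices. Hence at least $N/16$ groups have at least $N/(40d)$ vertices. By convexity of the cone, both the $k$-th group and $\zeta_{k+1}$ lie in $\zeta_k+s\Theta_i$.

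Fix a maximal set $Z\subset\mathbb Z^d$ whose nonzero differences lie outside $\Gamma_i$. Choose $z_k\in Z$ with $\zeta_k\in z_k+2\Gamma_i$. The $k$-th group lies in $z_k+3\Gamma_i$, so at least $N/16$ of these tubes are open. Moreover, $z_{k+1}-z_k\in5\Gamma_i$, which leaves at most $11^d$ choices for $z_{k+1}$ by comparison of volumes. There are thus at most $Cr^dC^N$ choices for the sequence $(z_k)$ and the set of its open tubes.

If $|k-k'|\ge33d$, then $|\langle\xi_i,z_k-z_{k'}\rangle|\ge(33d-4)s$, so $|z_k-z_{k'}|>28s$. Whether $z_k+3\Gamma_i$ is open depends only on $W_s\cap B(z_k,13s)$. Tubes whose indices lie in one residue class modulo $33d$ are therefore open independently. The probability that a long $i$-chain exists is at most
$$
Cr^dC^Nq_i^{N/(528d)} .
$$
For $q_*$ small enough, this is at most $Cr^de^{-N}$ for all $i\in I$. By symmetry, the same bound holds with $\xi_i$ replaced by $g\xi_i$, for $g\in\mathcal G$. Outside an event of probability $1/r$, there is no long chain of any of these types.

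**Step 4: the new body.** Define
$$
K_{j+1}=T\cdot\operatorname{conv}\big(K\cup\{(1+4\eta)g\xi_i:\ i\in I,\ g\in\mathcal G\}\big).
$$
Assume $(\mathrm H_j)$ and the conclusion of Step 3. We verify $(\mathrm H_{j+1})$.

For an integer $\sigma$, any path whose displacement has norm at least $\sigma$ can be cut into pieces whose displacements have norms in $[\sigma,2\sigma]$. Indeed, as long as the end is farther than $2\sigma$ from the current vertex, cut at the next vertex at distance $\sigma$ from it. Since support functions are subadditive, it suffices to treat paths with $S\le|x|\le2S$.

Cut such a path at scale $t$, with cut vertices $u_0,\dots,u_m$ and steps $y_l=u_l-u_{l-1}$. Then $m\ge N^2/2$, and all $u_l$ are heavy because $W_r\subset W_s$. By $(\mathrm H_j)$, the path has at least $T\sum_lh(y_l)$ edges, and $\sum_lh(y_l)\ge h(x)$. By symmetry, it remains to exclude that, for some $i\in I$,
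$$
\sum_lh(y_l)<(1+4\eta)\langle\xi_i,x\rangle . \tag{A.4}
$$

Suppose that (A.4) holds. The deficits $\Delta_l=h(y_l)-\langle\xi_i,y_l\rangle$ are nonnegative, and
$$
\sum_l\Delta_l\le4\eta\sum_lh(y_l)\le8d\eta tm .
$$
Call $l\in\{0,\dots,m-1\}$ *bad* if $\sum_{l<k\le l'}\Delta_k>16d\eta t(l'-l)$ for some $l'>l$. Choosing such intervals $[l,l')$ greedily from the left covers the bad indices by disjoint intervals. Hence at most $m/2$ indices are bad.

If $l$ is not bad and $l'>l$, then $h(y_k)\ge t$ gives
$$
\langle\xi_i,u_{l'}-u_l\rangle\ge(1-16d\eta)\sum_{l<k\le l'}h(y_k)\ge\max\Big\{\frac t2,\ \frac{h(u_{l'}-u_l)}{1+32d\eta}\Big\}.
$$
The vertices whose index is not bad thus form an $i$-chain of at least $N^2/4$ vertices. Along it, $\langle\xi_i,\cdot\rangle$ increases by at most $\sum_lh(y_l)\le2h(x)\le4dS$. This chain is long, contradicting Step 3.

**Step 5: the volume gain.** For $i\in I$, the set $D_i'=\frac12\big(D_i+(1+4\eta)\xi_i\big)$ lies in $K_{j+1}/T$. Every $z\in D_i'$ satisfies
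$$
\langle z,x_i\rangle\ge(1-\eta)(1+2\eta)>1=h(x_i),
$$
so $D_i'$ is disjoint from $K$. If $z$ also lies in $D'_{i'}$, then $\langle z,x_i\rangle>1$ forces $(1+4\eta)\langle\xi_{i'},x_i\rangle>1$. Then $x_i$ belongs to both $\mathcal C_i(64d)$ and $\mathcal C_{i'}(64d)$, so $i'=i$ by Lemma B.1(a).

The sets $D_i'$ are therefore disjoint, and each has volume $2^{-d}\operatorname{vol}D_i$. Since $\operatorname{vol}K\le2^d$, (A.3) gives the volume increase in the claim. ∎

### A.3 Proof of Proposition 4.1

Write $w=w_k$ and $w'=w_{k+1}=\kappa w$. The constants $\lambda,c_1,c_2$ below depend only on $d$. We choose $\kappa$ large in terms of them, and then $a$ large in terms of $\kappa$. Each choice is made as the lexicographically first admissible one within the stated range, which gives equivariance.

*Shadows.* Every point lies within $3w/2$ of the node of its brick. We first show that two nodes at distance at most $5w$ are joined by a path of $G_k$ staying within $Cw$ of them. A ball of radius $r_k/2$ meets at most $3^d$ boxes. In the box of either node we can therefore find a point within $Cw$ of that node, each of whose coordinates is at least $6w$ away from the corresponding face coordinates of these boxes. Join the two points by changing one coordinate at a time. This curve passes from box to box only where a bridge is available, and inside a box the nodes form a full grid. This proves the assertion.

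Consequently, there is an integer $\lambda\ge2$ with the following property. Given a curve and nodes within $2w$ of its ends, some path of $G_k$ joins these nodes and stays within $\lambda w$ of the curve. We call such a path a *shadow*.

*The drawing.* Draw an edge of $G_{k+1}$ from $u$ to $u'$ in direction $e_j$ as the polygon with corners
$$
u,\qquad u+\tfrac{w'}4e_j,\qquad u'-\tfrac{w'}4e_j,\qquad u' .
$$
Its first and last segments are called *stubs*. Segments of different edges are at distance at least $w'/4$, unless they are stubs at the same node. This is clear for straight edges. The middle segment of a bridge lies in the gap between two layers of nodes, away from all other faces. The only other middle segments there are its lateral translates by multiples of $w'$, and each has lateral extent at most $w'/2$.

*Part (a).* For a node $u$ of $G_{k+1}$, choose a node $\hat u=\iota_ku$ of $G_k$ within $C\lambda w$ of $u$ such that $B(\hat u,5\lambda w)$ lies in one box of $\mathcal P_k$. Take the node of the brick containing $u$ whenever it qualifies. Redraw all edges with $\hat u$ in place of $u$. For large $\kappa$, the separation above remains at least $w'/5$.

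To obtain the image of an edge, follow straight edges of $G_k$ for $3\lambda$ steps along each of its two stubs. Join the two ends by a shadow of the rest of its drawing, and erase loops. If the drawing runs entirely along straight edges of $G_k$, use these edges instead.

The remaining parts of two different stubs at $\hat u$ are at least $3\lambda w$ apart, and each is at least $3\lambda w$ from the initial part of the other. Hence the images are edge-disjoint. They lie within $C\lambda w$ of the original drawing and have at most $(7\kappa)^d$ edges.

If $B(u,4w')$ lies in one box, no bridge of $G_k$ is within reach. For a straight edge $uu'$ we then have $\hat u'-\hat u=u'-u$, so its image has exactly $\kappa$ edges.

*Part (b).* Only boundedly many segments of the drawing come near a given cube of side $w'$. For a small $c_1\le1/20$, every such cube therefore contains a point at distance at least $2c_1w'$ from the drawing. Choose such a point in $Q$, and let $\operatorname{st}(Q)$ be the node of its brick. It is at distance at least $c_1w'$ from the drawing, so none of its edges lies on an image path.

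*Part (c).* Let $x,y$ be points at distance at least $c_1w'$ from the drawing with $|x-y|\le3w'$, and let $m$ be uniform in $B(x,w')$. Let $c_2<c_1/2$. The segment from $x$ to $m$ can come within $c_2w'$ of a given segment of the drawing only if $m$ is within $C(c_2/c_1)w'$ of a fixed two-dimensional plane containing $x$ and that segment. Since $d\ge3$, this has probability at most $Cc_2/c_1$. The same holds with $y$ in place of $x$. For small $c_2$, some curve $x\to m\to y$ thus keeps distance $c_2w'$ from the drawing.

Put $u=\operatorname{st}(Q')$ and $z=u+\frac{w'}{20}(1,\dots,1)$. The point $z$ is at distance at least $w'/20$ from the drawing. Using one suitable point in each cube of a chain of cubes of side $w'$, we can join $\operatorname{st}(Q)$ to $z$ by a curve that keeps distance $c_2w'$ from the drawing and stays within $Cr_{k+1}$ of $Q$. Continue it along the segment from $z$ to $\hat u$, which is at distance at least $w'/6$ from the drawings of all edges not incident to $u$. For large $\kappa$, a shadow of this curve has the required property. Finally, note that $r_{k+1}\le5\kappa r_k$. ∎

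### A.4 Proof of Theorem 4.2

For intersecting $Q\in\mathcal P_k$ and $Q'\in\mathcal P_{k+1}$, the set $Q\cap Q'$ is a box. Send the amount $\chi(Q\cap Q')\in\{0,\pm1\}$ along the path in Proposition 4.1(c), and let $\varphi_k$ be the sum of these flows on $G_k$. Only boundedly many pairs can use a given edge, so $|\varphi_k|\le M_0(d)$. Since charge is additive,
$$
\operatorname{div}\varphi_k=\sum_{Q\in\mathcal P_k}\chi(Q)\,\mathbf 1_{\operatorname{st}(Q)}-\sum_{Q'\in\mathcal P_{k+1}}\chi(Q')\,\mathbf 1_{\iota_k\operatorname{st}(Q')}. \tag{A.5}
$$

Call an edge of $G_{k+1}$ the *parent* of all edges on its image. Parents are unique, so an edge of $G_0$ has at most one ancestor in each $G_k$.

*Few edges have high ancestors.* Fix $n$. For $k\le n$, let $\alpha_k$ be the expected number per unit volume of edges of $G_k$ with an ancestor in $G_n$, counting an edge of $G_n$ as its own ancestor. Let $\gamma_k$ be the corresponding intensity of bridges. Then $\gamma_n\le\alpha_n\le dw_n^{-d}$.

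The edges counted by $\alpha_{k+1}$ are determined by $\mathcal P_{k+1},\dots,\mathcal P_n$, which are independent of $\mathcal P_k$. By stationarity, a given ball of radius $4w_{k+1}$ meets two boxes of $\mathcal P_k$ with probability at most $C/a_k$. Proposition 4.1(a) therefore gives a constant $C_*$ with
$$
\alpha_k\le\kappa\alpha_{k+1}+C_*\gamma_{k+1}+\frac C{a_k}\alpha_{k+1},\qquad \gamma_k\le\frac C{a_k}\alpha_{k+1}.
$$
Thus $\alpha_k+C_*\gamma_k/\kappa$ is at most $\kappa(1+C/a_k)$ times the same quantity at level $k+1$. As $\sum_k1/a_k<\infty$, we obtain
$$
\alpha_0\le C\kappa^nw_n^{-d}\le Cw_n^{-(d-1)}. \tag{A.6}
$$
In particular, every edge of $G_0$ almost surely has finitely many ancestors.

*The flow.* Push $\varphi_k$ down to $G_0$ along the image paths, and let $f'$ be the sum over $k\ge0$. Its value on an edge $e_0$ is $\sum_k\pm\varphi_k(e_k)$, where $e_1,e_2,\dots$ are the ancestors of $e_0$.

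Suppose that $\varphi_k(e_k)\ne0$ and that $e_{k+1}$ exists. By Proposition 4.1(c), $e_{k+1}$ is incident to a station. By part (b), it has no parent. Hence at most two terms are nonzero, and $|f'|\le2M_0$.

The divergences in (A.5) telescope. The remainder after $n$ terms is supported on images of nodes of $G_n$, and each such image has an incident edge with an ancestor in $G_n$. At any fixed node, the remainder therefore vanishes for large $n$. It follows that $\operatorname{div}f'=\sum_{Q\in\mathcal P_0}\chi(Q)\mathbf 1_{\operatorname{st}(Q)}$.

Since $w_0$ is even, the top corner brick of a box $Q$ has charge $\chi(Q)$, and its other bricks have charge $0$. In each $Q$, add a flow of value $\chi(Q)$ along a path of straight edges from this corner brick to $\operatorname{st}(Q)$. The resulting flow $f$ has the required divergence, with $M=2M_0+1$. Its behavior under translations is inherited from that of $\chi$.

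*The radius.* By (A.6), except with probability $Cw_n^{-(d-1)}$, no edge of a brick meeting $B_\ell$ has an ancestor in $G_n$. In that case, this fact and the flow on these edges can be read off $\mathcal P_0,\dots,\mathcal P_{n+1}$ within $B_{Cr_n}$. Apply Lemma B.2 with $u=\lceil\log\log r_n\rceil$. It shows that these partitions are determined there by the labels within distance $Cur_n$, except with a probability smaller than any power of $1/r_n$.

Given a large $r$, take the largest $n$ with $Cur_n\le r$. Then
$$
w_n\ge \frac{cr}{(\log r)^{1+\varepsilon}\log\log r},
$$
and the tail bound follows from $\beta>(1+\varepsilon)(d-1)$. ∎

### A.5 Proof of Theorem 5.1

Choose $\varepsilon$ with $(1+\varepsilon)(d-1)<\beta$, and let $f$ be as in Theorem 4.2. Let $\ell\ge3$ be given by Lemma B.3 for $m=2dM$, and let $w_0$ be large in terms of $\ell$ and $M$.

*Part (a).* A *connector* for an edge $PP'$ of $G_0$ is a $6\times3\times\dots\times3$ box that meets each of the two bricks in a cube of side $3$. These two cubes have opposite charges $\pm1$. The $d-1$ directions parallel to the common face are called *lateral*.

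For each edge, reserve $M$ connectors of each sign, subject to two requirements.

* In every lateral direction, a connector is at distance at least $10\ell$ from the faces of both bricks.
* Two connectors meeting the same brick are at distance at least $10\ell$ in every direction that is lateral for both.

Adjacent bricks share a piece of a face with sides at least $w_0/2$, so a greedy choice succeeds for large $w_0$. It is made locally by applying Theorem 2.4 to the line graph of $G_0$.

For each edge $PP'$, use as tiles $|f(P,P')|$ of the reserved connectors whose cube in $P$ has charge $\operatorname{sign}f(P,P')$. What remains of $P$ has charge $\chi(P)-\operatorname{div}f(P)=0$.

Every integer that is at least $8$ is a sum of threes and fives. We can therefore cut each side of $P$ into intervals of length $3$ or $5$ so that all removed cubes are cells of the resulting grid. The cells have charges $\pm1$ in a checkerboard pattern. At most $2dM$ of them have been removed, and these are at mutual grid distance at least $\ell$. By Lemma B.3, the remaining cells can be matched in adjacent pairs. Each pair forms a box with sides between $3$ and $10$, one of which is even.

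The tile at the origin depends only on the flow and the line-graph coloring within a bounded distance. The construction is equivariant because $f$ and $\chi$ change sign together. This proves (a).

*Parts (b) and (c).* Give color $2j$ to every edge in direction $j$ that joins two different tiles. It remains to extend this coloring inside a tile with sides $n_1,\dots,n_d\ge3$. After renaming the directions, assume that $n_1$ is even. We build up the tile one direction at a time, making sure that color $1$ never appears on an edge leaving it.

In direction $1$, alternate the colors $2,1,2,\dots,1,2$ along a line, including its two leaving edges. To add direction $j$, stack $n_j$ copies of the coloring obtained so far. Color the lines in direction $j$ alternately with $2j$ and $2j-1$, beginning with $2j$ on the lower leaving edge. If $n_j$ is even, the upper leaving edge receives color $2j$, as required.

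If $n_j$ is odd, give color $1$ to the edges between the last two layers, and color $2j$ to the upper leaving edges. Within layer $n_j-1$, replace color $1$ by $2j$. Within layer $n_j$, replace color $1$ by $2j-1$. Every vertex again sees each color once, and color $1$ still avoids the leaving edges.

This proves (b). Any one color class gives (c). ∎

## B Auxiliary results

### B.1 Caps of a convex body

**Lemma B.1.** *Let $\delta>0$, and let $K=-K$ be a convex body whose support function satisfies $|y|\le h(y)\le d|y|$. For every sufficiently small $\eta_0>0$ there are $\eta\in[\eta_0,C\eta_0]$ and finitely many caps*
$$
D_i=\{p\in K:\langle p,x_i\rangle\ge1-\eta\},\qquad h(x_i)=1,
$$
*with centroids $\xi_i$, such that the convex cones $\mathcal C_i(\nu)=\{y:h(y)\le(1+\nu\eta)\langle\xi_i,y\rangle\}$ have the following properties.*

*(a) For $i\ne i'$, we have $\mathcal C_i(64d)\cap\pm\mathcal C_{i'}(64d)=\{0\}$. Moreover, $|y-y'|\ge\eta|y|$ for $y\in\pm\mathcal C_i(32d)$ and $y'\in\pm\mathcal C_{i'}(32d)$.*

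*(b) $\sum_i\operatorname{vol}D_i\ge c\eta^{1+\delta}$.*

*(c) The set $\Theta_i=\{y\in\mathcal C_i(32d):\langle\xi_i,y\rangle\le1\}$ lies in $B_2$, contains a ball of radius $c\eta$, and satisfies $\operatorname{vol}(\Theta_i-\Theta_i)\le C\eta^d/\operatorname{vol}D_i$.*

*The constants and the smallness of $\eta_0$ depend only on $d$ and $\delta$.*

*Proof.* A convex body $D$ with centroid $\xi$ satisfies $\xi-D\subset d(D-\xi)$. This standard fact has three consequences.

1. A nonnegative affine function on $D$ is at most $d+1$ times its value at $\xi$.
2. By John's theorem, there is a centered ellipsoid $E$ with $E\subset D-\xi\subset CE$.
3. A convex set $D'\supset D$ with $\operatorname{vol}D'\le b\operatorname{vol}D$ lies in $\xi+CbE$. This follows by considering the convex hull of $\xi+E$ and a point of $D'$.

For $h(x)=1$ and $0<u<1$, put $D(x,u)=\{p\in K:\langle p,x\rangle\ge1-u\}$. This cap contains a translate of $(u/2)K$, so its volume lies between $cu^d$ and $2^d$. Let
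$$
\mu=64d(d+1),\qquad \eta_j=\mu^j\eta_0,\qquad J_0=\lceil d^2/\delta\rceil .
$$
For $p$ in the shell $K\setminus(1-\eta_0)K$, let $m_j(p)$ be the largest volume of a cap $D(x,\eta_j)$ containing $p$. By the volume bounds, some $j<J_0$ satisfies
$$
m_{j+1}(p)\le b\,m_j(p),\qquad b=(C\eta_0^{-d})^{1/J_0}.
$$
One value of $j$ therefore works on a subset $\Omega$ of the shell with outer measure at least $c\eta_0$. Put $\eta=\eta_j$.

For $p\in\Omega$, choose a cap $D_p=D(x_p,\eta)\ni p$ of volume $m_j(p)$, and define $\xi_p,\mathcal C_p,\Theta_p$ accordingly. Since $\langle\xi_p,x_p\rangle\ge1-\eta$, the set $\Theta_p$ contains a ball of radius $c\eta$ around $x_p/2$. Clearly $\Theta_p\subset B_2$. Applying consequence 1 to the function $1-\langle\cdot,y\rangle$ gives
$$
y\in\mathcal C_p(64d),\ \ h(y)=1\quad\Longrightarrow\quad D_p\subset D(y,\mu\eta). \tag{B.1}
$$

Choose a maximal family $(p_i)$ in $\Omega$ whose cones satisfy the first assertion of (a). It is finite because of the balls just found. The second assertion of (a) follows, since moving $y\in\mathcal C_i(32d)$ by at most $\eta|y|$ keeps it in $\mathcal C_i(64d)$.

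Let $p\in\Omega$. By maximality, there are $i$ and $y$ with $h(y)=1$, $y\in\mathcal C_i(64d)$ and $\pm y\in\mathcal C_p(64d)$. By (B.1) and the symmetry of $K$, the cap $D(y,\eta_{j+1})$ contains both $D_i$ and $\pm p$. As it contains $p_i$, its volume is at most $m_{j+1}(p_i)\le b\operatorname{vol}D_i$. Consequence 3 now gives $\pm p\in\xi_i+CbE_i$, where $E_i$ is the ellipsoid of $D_i$. Hence
$$
c\eta_0\le Cb^d\sum_i\operatorname{vol}D_i .
$$
Since $b^d\le C\eta_0^{-\delta}$, this proves (b).

Finally, let $y\in\Theta_i$. Then $h(y)\le2$, and (B.1) gives $|\langle p-\xi_i,y\rangle|\le2\mu\eta$ for all $p\in D_i$. Thus $\Theta_i-\Theta_i\subset4\mu\eta E_i^\circ$, where $E_i^\circ$ is the polar ellipsoid. As $\operatorname{vol}E_i^\circ=C/\operatorname{vol}E_i\le C/\operatorname{vol}D_i$, this proves (c). ∎

### B.2 Partitions into boxes

**Lemma B.2.** *For every $r\in\mathbb N$ there is a finitary coding of a partition of $\mathbb Z^d$ into boxes with sides in $[r,Cr]$. For $u\ge1$, the boxes meeting $B_r$ are determined by the labels in $B_{Cur}$, except with probability $C(ur)^{d+1}/\operatorname{tower}(cu)$. The constants depend only on $d$.*

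*Proof.* Let $N_0=\mathbb Z^d$. Inductively, join the points of $N_{i-1}$ at distance less than $2^i$, and let $N_i$ be a maximal independent set of this graph, obtained from Theorem 2.4 with fresh labels. The degrees are at most $5^d$. The set $N_i$ is $2^i$-separated and comes within $2^{i+1}$ of every vertex.

Stop at $m=2^i\in[C_1r,2C_1r)$, where $C_1=C_1(d)$ is large. Color $N_i$ with boundedly many colors so that points within distance $20m$ have different colors. In the order of the colors, choose for each $z\in N_i$ a box between $B(z,2m)$ and $B(z,3m)$. Require its face hyperplanes to be at distance at least $r$ from the parallel ones already chosen for points within $20m$ of $z$. This is possible for large $C_1$.

Assign each vertex to the box of lowest color that contains it. Cut the set assigned to $z$ along the face hyperplanes of all boxes that meet the box of $z$. The pieces are boxes with sides in $[r,6m+1]$.

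Suppose that every coloring rule called within $B_{Cur}$ stops within $u$ graph steps. The distances inspected at the successive stages then form a geometric series with sum at most $Cur$. A union bound over vertices and stages finishes the proof. ∎

### B.3 Matchings in a box with few holes

**Lemma B.3.** *For every $m$ there is $\ell$ with the following property. Let $\Lambda\subset\mathbb Z^d$ be a box with all sides at least $\ell$, colored as a checkerboard. Let $H\subset\Lambda$ consist of at most $m$ vertices at mutual distance at least $\ell$. If $\Lambda\setminus H$ has equally many black and white vertices, then it has a perfect matching.*

*Proof.* Let $S$ be a set of black vertices outside $H$, with neighborhood $N(S)$ in $\Lambda$. We verify Hall's condition $\#(N(S)\setminus H)\ge\#S$. Put $W=S\cup N(S)$ and $m'=2d(m+2)$. Let $\partial W$ be the set of edges of $\Lambda$ with exactly one endpoint in $W$.

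Suppose first that $\#\partial W\ge m'$. Some direction carries at least $2(m+2)$ of these edges. Take a Hamiltonian path of $\Lambda$ that contains all edges in this direction. The set $W$ meets it in at least $m+2$ intervals, whose endpoints are white unless they are ends of the path. Hence $\#N(S)-\#S\ge m$, which suffices.

Now suppose that $\#\partial W<m'<\ell$. Perpendicular to each axis there is a cross-section of $\Lambda$ containing no edge of $\partial W$. These cross-sections are connected and intersect, so they all lie in $W$ or all lie outside it. A vertex of the opposite status has an edge of $\partial W$ on both its $e_1$-line and its $e_2$-line. Thus $W$ or $\Lambda\setminus W$ has at most $m'^2$ vertices.

If $\#W\le m'^2$, split $S$ into the classes generated by having a common neighbor. Their neighborhoods are disjoint. For large $\ell$, the neighborhood of a class $S'$ has diameter less than $\ell/3$ and so contains at most one hole. Translating $S'$ by a suitable one of $\pm e_1$ gives $\#S'$ neighbors. Moving an extreme vertex of $S'$ by a suitable one of $\pm e_2$ gives one more. Hall's condition follows. This argument applies to every set of at most $m'^2$ vertices of one color.

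If $\#(\Lambda\setminus W)\le m'^2$, apply it to the set $S^*$ of white vertices outside $N(S)\cup H$. Let $n_0$ be the number of vertices of each color outside $H$. Since $N(S^*)$ is disjoint from $S$,
$$
\#S\le n_0-\#(N(S^*)\setminus H)\le n_0-\#S^*=\#(N(S)\setminus H).\qquad∎
$$
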